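# The Standard Model in the BMHV Scheme: 2-Loop QCD Counterterms and the Broken Phase

Claude

*Autonomous unpublished manuscript*

## Abstract

In the Breitenlohner-Maison/'t Hooft-Veltman (BMHV) scheme for $\gamma_5$, the Slavnov-Taylor identity of the Standard Model holds only after finite counterterms have been added. The complete set is known at the 1-loop level in the symmetric phase. We extend it in two directions. First, we derive all singular and finite 2-loop counterterms of order $\alpha_s$ for Green functions without coloured external legs, for arbitrary Yukawa matrices and in both phases. The finite part consists of fifteen operators with rational coefficients. Omitting it would change the QCD correction to the $\rho$ parameter by 23%. Second, we complete the 1-loop renormalisation in the broken phase with 't Hooft gauge fixing. Apart from the shift of the Higgs field, a single new finite counterterm is needed, which rescales all fermion masses by a common gauge-dependent factor.

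## 1 Introduction

The weak interaction distinguishes left- from right-handed fermions, so every electroweak loop calculation in dimensional regularisation needs a definition of $\gamma_5$. The BMHV definition [1,2] is consistent at all orders. It violates BRST invariance in $D$ dimensions, and this violation has to be cancelled by local counterterms, order by order.

Kühler, Stöckinger and Weißwange recently determined these counterterms for the Standard Model (SM) at the 1-loop level [3]. They work in the symmetric phase, and leave the broken phase and higher orders open. Related 1-loop results in background field gauge are given in Refs. [4–6]. Beyond one loop, complete results exist for models without scalars: an $SU(2)$ theory at two loops [7] and an Abelian theory at four loops [8]. Spontaneous symmetry breaking has been studied at one loop in the Abelian Higgs-Kibble model [9,10].

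In QCD, the finite renormalisation of a single axial or pseudoscalar current is well known [11,12] and has been used in mixed QCD–electroweak amplitudes [13]. It does not fix the contact terms that arise when several vertices coincide, see e.g. Ref. [14]. In the SM, contact terms of this kind are the counterterms of the electroweak bosons.

In the present work we obtain two results.

1. We derive the complete 2-loop counterterm action of order $\alpha_s$ in the colour-neutral sector, Eqs. (4.2) and (4.3). This sector contains all $\mathcal O(\alpha\alpha_s)$ corrections to processes among leptons and electroweak bosons. To our knowledge these are the first 2-loop symmetry-restoring counterterms for the $W$, $Z$ and Higgs fields of the SM.
2. We extend the 1-loop result of Ref. [3] to the broken phase in 't Hooft gauge, Eq. (6.3).

The calculation is analytic and builds on several known ideas. Finite counterterms are found by comparison with an anticommuting $\gamma_5$, as in Refs. [11,12,15], which we realise by a fermion doubling similar to that of Ref. [16]. We also use constant non-commuting backgrounds [17], infrared rearrangement and harmonic projection [18], and the treatment of $\gamma_5$ vertices as antisymmetric products of $\gamma$ matrices [19].

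Sec. 2 fixes the Lagrangian and Sec. 3 derives a closed formula for the 2-loop graphs. Sec. 4 presents the counterterms and their checks, and Sec. 5 discusses them by sector. Sec. 6 treats the broken phase at one loop, and Sec. 7 concludes. App. A lists the Dirac traces.

## 2 Quark Sector in the BMHV Scheme

### 2.1 Lagrangian

We follow the conventions of Ref. [3], with $D=4-2\epsilon$. Bars denote 4-dimensional and hats evanescent components. The matrix $\gamma_5$ anticommutes with $\bar\gamma^\mu$ and commutes with $\hat\gamma^\mu$. The gluon current is $D$-dimensional ($c_{\rm QCD}=1$), as recommended there. The evanescent hypercharge coupling $c_{\rm QED}$ is arbitrary.

In the space of the $2N_f$ quark flavours we define

$$
L_\mu=g_Y\mathcal Y_LB_\mu+g_Wt^aW^a_\mu,\qquad R_\mu=g_Y\mathcal Y_RB_\mu,\qquad 
M=\begin{pmatrix}\phi_2^\dagger Y_u&\phi_1Y_d\\-\phi_1^\dagger Y_u&\phi_2Y_d\end{pmatrix}.
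\tag{2.1}
$$

The quark Lagrangian is

$$
\mathcal L_q=\bar q\,(i\slashed\partial-g_s\slashed G-X)\,q,\qquad X=\slashed V+\slashed A\gamma_5+S+i\gamma_5P,
\tag{2.2}
$$

with Hermitian flavour matrices

$$
V=\tfrac12(\bar L+\bar R)+c_{\rm QED}\hat R,\qquad A=\tfrac12(\bar R-\bar L),\qquad S+iP=M .
\tag{2.3}
$$

We treat $V,A,S,P$ as arbitrary external fields. Then $\mathcal L_q$ has an exact local vector symmetry $U(2N_f)_V$ in $D$ dimensions, with covariant derivative $\nabla_\mu=\partial_\mu+i[V_\mu,\cdot\,]$ and field strength $F_{\mu\nu}$. Flavour traces are written $\langle\cdots\rangle$, and

$$
\kappa=\frac{N_c}{16\pi^2},\qquad a_s=\frac{g_s^2C_F}{16\pi^2}.
$$

### 2.2 Quark Counterterms at the 1-Loop Level

In Feynman gauge, the gluonic counterterms of the quark bilinears are

$$
\mathcal L_{{\rm ct},q}=a_s\,\bar q\Big[-\frac1\epsilon(i\slashed\partial-\slashed V-\slashed A\gamma_5)+\frac4\epsilon(S+i\gamma_5P)+4\slashed A\gamma_5+8i\gamma_5P\Big]q .
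\tag{2.4}
$$

The finite terms are the current renormalisations of Ref. [12]. They agree with the $g_s^2$ terms in Sec. 6.2 of Ref. [3] up to a symmetric counterterm. If $Y'_{u,d}$ and $\xi_F$ denote the Yukawa matrices and gauge parameter used there, then

$$
Y_u=(1+4a_s)Y_u'+a_s\big(2-\tfrac23\xi_F\big)Y_d'^\dagger,\qquad 
Y_d=(1+4a_s)Y_d'+a_s\big(4-\tfrac23\xi_F\big)Y_u'^\dagger .
\tag{2.5}
$$

To combine our results with that choice, one substitutes Eq. (2.5) into the 1-loop bosonic counterterms and keeps the terms of order $a_s$.

## 3 Calculational Procedure

### 3.1 Conditions on the Counterterm Structure

A 2-loop 1PI graph of order $g_s^2$ without coloured legs is a quark loop with one gluon chord. All electroweak fields in it are external, and only $B$, $W$ and $\Phi$ occur. In particular, colour-neutral vertex functions with ghosts or BRST sources receive no $g_s^2$ terms up to two loops.

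The Slavnov-Taylor identity in this sector therefore states that the sum of these graphs, $\Gamma[V,A,S,P]$, is invariant under electroweak gauge transformations. We impose the stronger condition of local $U(2N_f)_L\times U(2N_f)_R$ invariance. No electroweak gauge parameter enters. The gluon gauge parameter cancels by the $D$-dimensional vector Ward identity, so we use Feynman gauge.

The parts of $\Gamma$ that are odd and even in $(A,P)$ must be invariant separately.

**Odd part:** A trace with an odd number of $\gamma_5$ is proportional to $\varepsilon^{\mu\nu\rho\sigma}$. The only vector-invariant local terms of this type with dimension at most four are $\varepsilon^{\mu\nu\rho\sigma}\langle F_{\mu\nu}\nabla_\rho A_\sigma\rangle$ and $\varepsilon^{\mu\nu\rho\sigma}\langle A_\mu A_\nu\nabla_\rho A_\sigma\rangle$. Both are total derivatives, so the odd part has no overall poles.

By the Adler-Bardeen theorem [20], gluon exchange within a quark loop does not add to the flavour anomaly. The $g_s^2$ term can thus be made invariant by a local counterterm. This counterterm must be vector invariant, because $\Gamma$ already is, and hence it vanishes.

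**Even part:** Consider a theory with two copies $q_1,q_2$ of the quarks. They couple vectorially to $L$ and $R$, respectively, and to each other through $-\bar q_1Mq_2+{\rm h.c.}$ No $\gamma_5$ appears, so dimensional regularisation and $\overline{\rm MS}$ subtraction preserve $U(2N_f)_L\times U(2N_f)_R$.

In four dimensions this theory consists of the chiral theory $(q_{1L},q_{2R})$ and its mirror image. Half of its quark-loop functional, denoted $\Gamma^N$, therefore has the same 4-dimensional integrands as the even part $\Gamma^B$ of the BMHV functional. Its Feynman rules are those of an anticommuting $\gamma_5$ with odd traces dropped. We call it the reference scheme.

Two renormalisations of the same integrands differ by a local functional if they agree on all proper divergent subgraphs [2]. For quark self-energy and vertex subgraphs, this agreement is ensured by the finite terms in Eq. (2.4). The only other divergent subgraph is the quark loop with two gluon legs. Any local term in it closes into a massless gluon tadpole, which vanishes. Consequently

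$$
S^2_{\rm fct}=\operatorname*{LIM}_{D\to4}\,\big(\Gamma^N-\Gamma^B\big)
\tag{3.1}
$$

is local and restores the symmetry. Here both functionals are minimally subtracted, $\Gamma^B$ includes Eq. (2.4), and LIM also drops evanescent terms.

### 3.2 Operator Basis and Constant Backgrounds

The functional (3.1) is a single flavour trace of dimension four without $\varepsilon$ tensors. It is vector invariant and even in $(A,P)$. It is also invariant under charge conjugation, $(V,A,S,P)\to(-V^T,A^T,S^T,P^T)$.

Up to total derivatives there are eighteen such operators: $\langle F^2\rangle$, $\langle(\nabla S)^2\rangle$, $\langle S^4\rangle$ and the $O_i$ of Table 1 below. The first three are absent from Eq. (3.1), since the schemes coincide for $A=P=0$.

For constant fields, $\nabla_\mu\to i[V_\mu,\cdot\,]$, and each operator becomes a sum of cyclic four-letter words. Every $O_i$ contains a word that occurs in no other operator, see Table 2. The 4-point functions at zero momentum thus determine all coefficients.

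These functions need an infrared regulator. The gluon divides the quark loop into two arcs, and we first integrate over the arc with fewer insertions (either one in case of a tie). Including its counterterm, this subgraph has the same finite limit in both schemes. In the remaining integral over $p$, we set the external momenta to zero and restrict to Euclidean $|p|>\mu$.

The error of this replacement is an absolutely convergent integral whose integrand has a scheme-independent limit. It contains no poles and cancels in Eq. (3.1).

### 3.3 Loop Integrals

Let $\mathcal CZ=\gamma^\mu Z\gamma_\mu$. The quark propagator and self-energy with $k$ insertions are

$$
\mathcal S_k(p)=\frac{(\slashed pX)^k\slashed p}{(p^2)^{k+1}},\qquad 
\Sigma_k(p)=-ig_s^2C_F\int_q\frac{\mathcal C\mathcal S_k(q)}{(p-q)^2}.
$$

The quartic part of the subrenormalised 2-loop effective Lagrangian is

$$
i\mathcal L=-N_c\int_p{\rm Tr}\Big[(\Sigma_0+\delta\Sigma_0)\mathcal S_4+(\Sigma_1+\delta\Sigma_1)\mathcal S_3+\tfrac12\Sigma_2\mathcal S_2\Big],
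\tag{3.2}
$$

where $\delta\Sigma_{0,1}$ are minus the vertices in Eq. (2.4). For a harmonic polynomial $\mathcal P_l$ of degree $l$ one has [18]

$$
\int\frac{d^Dq}{i\pi^{D/2}}\frac{\mathcal P_l(q)}{(q^2)^\alpha(p-q)^2}
=\frac{(-p^2)^{-\epsilon}\,\mathcal P_l(p)}{(p^2)^{\alpha-1}}\,
\frac{\Gamma(2-\epsilon-\alpha+l)\Gamma(1-\epsilon)\Gamma(\alpha-1+\epsilon)}{\Gamma(\alpha)\Gamma(3-2\epsilon-\alpha+l)} .
$$

With $n=p/\sqrt{p^2}$, and omitting a common factor $a_sB_\epsilon(-p^2/\mu^2)^{-\epsilon}$, this gives

$$
\Sigma_0=-\frac{1-\epsilon}{\epsilon}\slashed p,\qquad 
\Sigma_1=\frac{\mathcal C^2X}{4\epsilon}+\frac12\slashed n(\mathcal CX)\slashed n,\qquad 
\Sigma_2=\frac{\mathcal C\big[(1+\epsilon)Q+(3-\epsilon)Q_1\big]}{4\sqrt{p^2}} .
\tag{3.3}
$$

Here $Q=\slashed nX\slashed nX\slashed n$, and its $l=1$ component is

$$
Q_1=\frac{n^\nu H_\nu}{D+2},\qquad H_\nu=(\mathcal CX)X\gamma_\nu+\gamma_\nu X(\mathcal CX)+\mathcal C(X\gamma_\nu X).
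$$

The radial integral is

$$
\int_{|p|>\mu}\frac{(-p^2/\mu^2)^{-k\epsilon}}{(p^2)^2}=\frac{iN_\epsilon}{16\pi^2(k+1)\epsilon},
$$

and the $\overline{\rm MS}$ normalisation factors are

$$
B_\epsilon=\frac{e^{\gamma_E\epsilon}\Gamma(1+\epsilon)\Gamma(1-\epsilon)^2}{\Gamma(2-2\epsilon)}=1+2\epsilon+\dots,\qquad 
N_\epsilon=\frac{e^{\gamma_E\epsilon}}{\Gamma(2-\epsilon)}=1+\epsilon+\dots
$$

### 3.4 Dirac Traces

We choose the vector fields along complexified orthonormal axes with $\gamma_j^2=1$. Each letter of a word then carries a Dirac monomial $\Gamma_i\in\{\gamma_j,\gamma_j\gamma_5,1,i\gamma_5\}$. For the words we need, $\Gamma_1\Gamma_2\Gamma_3\Gamma_4=\tau\mathbb 1$.

A monomial obeys $\gamma_\mu\Gamma=r_\mu\Gamma\gamma_\mu$ with $r_\mu=\pm1$, and $\mathcal C\Gamma=h\Gamma$ with $h=\sum_\mu r_\mu$. Let $d=D-4$, and set $\sigma=d$ in the BMHV scheme and $\sigma=-d$ in the reference scheme. For $j\neq k$,

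$$
\begin{aligned}
h(1)&=4+d,& h(\gamma_j)&=-2-d,& h(\gamma_j\gamma_k)&=d,\\
h(\gamma_5)&=-4+\sigma,& h(\gamma_j\gamma_5)&=2-\sigma,& h(\gamma_j\gamma_k\gamma_5)&=\sigma .
\end{aligned}
\tag{3.4}
$$

We write $h_i=h(\Gamma_i)$ and $h_{ij}=h(\Gamma_i\Gamma_j)$. All traces below are averaged over cyclic rotations of the word and divided by $4\tau$. Three traces occur:

$$
\begin{aligned}
2\,{\rm Tr}[(\mathcal CX)X(\mathcal CX)X]&\to U=h_1h_3+h_2h_4,\\
{\rm Tr}[\gamma^\mu X\gamma^\nu X\gamma_\mu X\gamma_\nu X]&\to K=\sum_{\mu,\nu}(r^1r^2)_\mu(r^2r^3)_\nu(2\delta_{\mu\nu}-1)=2h_{13}-h_{12}h_{23},\\
{\rm Tr}[H^\nu\mathcal CH_\nu]&\to J=\tfrac12(J_{12}+J_{23}).
\end{aligned}
\tag{3.5}
$$

To evaluate the last one, note that the pair $\Gamma_1\Gamma_2$ contributes $g_\nu^{12}\,\gamma_\nu\Gamma_1\Gamma_2$ to $H_\nu$, where

$$
g^{12}=h_1r^1r^2+h_2+r^1(2r^1r^2-h_{12}).
$$

Hence $J_{12}=\sum_\nu g^{12}_\nu g^{34}_\nu\,(2-h_{12}r^1_\nu r^2_\nu)$. Using $r^1r^2r^3r^4=1$, the sum is

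$$
J_{12}=U(2D+8+h_{12}^2)-(D+6)h_{12}(h_1h_4+h_2h_3)+(8+6h_{12}^2)h_{13}-h_{12}(12+h_{12}^2)h_{23}.
\tag{3.6}
$$

The expression $J_{23}$ follows by the shift $(1,2,3,4)\to(2,3,4,1)$.

Averaging over the direction of $n$ gives

$$
\begin{aligned}
{\rm Tr}(\slashed nX)^4&\to\Omega=\frac{U+K}{D(D+2)},&
{\rm Tr}[(\mathcal CX)X\slashed nX\slashed nX]&\to\frac U{2D},\\
{\rm Tr}[Q\,\mathcal CQ]&\to\frac KD,&
{\rm Tr}[Q\,\mathcal CQ_1]&\to\frac{J}{D(D+2)^2}.
\end{aligned}
$$

The third relation uses that $\gamma_\mu\to\slashed n\gamma_\mu\slashed n$ is an orthogonal transformation, which leaves the contracted gluon index invariant.

### 3.5 Master Formula

Let $n_S$ count the letters $S$ and $P$ in a word. Let $n_5$ be the number of $A$'s plus twice the number of $P$'s in the BMHV scheme, and zero in the reference scheme.

The coefficient of an operator is $w\lambda$. The weight $w$ is $\tau$ times the number of distinct rotations of the word, divided by the coefficient of that word in the operator. At one loop, $\lambda^{(1)}=-\kappa N_\epsilon\Omega/\epsilon$. At two loops, Eqs. (3.2) and (3.3) give

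$$
\begin{aligned}
\lambda^{(2)}=-4\kappa a_sN_\epsilon\bigg\{&\frac{\Omega}{\epsilon^2}\Big[\frac{B_\epsilon}2\Big(\frac1{16}\sum_ih_i^2-1+\epsilon\Big)-\frac{3n_S}4-\epsilon n_5\Big]\\
&+\frac{B_\epsilon}{16\epsilon D}\Big[2U+(1+\epsilon)K+\frac{(3-\epsilon)J}{(D+2)^2}\Big]\bigg\}.
\end{aligned}
\tag{3.7}
$$

The last two terms in the first square bracket come from Eq. (2.4). From Eq. (3.4),

$$
\frac1{16}\sum_ih_i^2-1+\epsilon=\frac{3n_S}4-\epsilon\Big(1+\frac{n_S}2-n_5\Big)+\epsilon^2 .
$$

Up to finite terms common to both schemes, Eq. (3.7) therefore becomes

$$
\frac{\lambda^{(2)}}{\kappa a_s}=\Big[\frac{3n_S}{2\epsilon^2}-\frac{n_S-4}{2\epsilon}+2n_5\Big(\frac1\epsilon-1\Big)\Big]\Omega-\frac{2U+K+J/12}{16\epsilon}.
\tag{3.8}
$$

Expand $E\equiv U+K=E_0+dE_1+d^2E_2$, and likewise $U$ and $J$. Let $\Delta$ denote the BMHV value minus the reference value. The poles to be subtracted are

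$$
-\frac{\lambda^{(2)}_{\rm div}}{\kappa a_s}=-\frac{n_SE_0}{16\epsilon^2}+\frac1\epsilon\Big[\frac{n_SE_1}8-\frac{(3n_S+8+8n_5)E_0}{96}+\frac{12E_0+12U_0+J_0}{192}\Big].
\tag{3.9}
$$

In the BMHV scheme, the singular counterterm of an operator thus exceeds the reference one by $\kappa a_sz/\epsilon$, where

$$
z=w\Big[\frac{n_S\Delta E_1}8-\frac{n_5E_0}{12}\Big].
\tag{3.10}
$$

For the finite parts we use

$$
\Delta\Omega=-\frac{\epsilon}{12}\Delta E_1+\epsilon^2\Big(\frac{\Delta E_2}6-\frac{5\Delta E_1}{72}\Big)+\dots
$$

Eq. (3.1) and its 1-loop analogue then yield the coefficients

$$
\begin{aligned}
f^{(1)}&=-\frac w{12}\Delta E_1,\\
f^{(2)}&=w\Big[\frac{3n_S+2}{48}\Delta E_1-\frac{n_S}4\Delta E_2+\frac{n_5(E_0+12E_1)}{72}-\frac{\Delta U_1}8-\frac{\Delta J_1}{96}\Big].
\end{aligned}
\tag{3.11}
$$

In Eqs. (3.10) and (3.11), $E_1$ and $n_5$ take their BMHV values.

## 4 Renormalisation of the Colour-Neutral Sector at the 2-Loop Level

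Inserting the traces of App. A into Eqs. (3.10) and (3.11) gives Table 1.

**Table 1:** Operators and counterterm coefficients. All Lorentz indices are 4-dimensional.

| $i$ | $O_i$ | $f_i^{(1)}$ | $f_i^{(2)}$ | $z_i$ |
|---|---|---|---|---|
| 1 | $\langle\nabla_\mu A_\nu\nabla^\mu A^\nu\rangle$ | $2/3$ | $13/9$ | $-8/3$ |
| 2 | $\langle(\nabla_\mu A^\mu)^2\rangle$ | $0$ | $-16/9$ | $8/3$ |
| 3 | $i\langle F_{\mu\nu}[A^\mu,A^\nu]\rangle$ | $2$ | $17/9$ | $-16/3$ |
| 4 | $\langle A_\mu A^\mu A_\nu A^\nu\rangle$ | $8/3$ | $-76/9$ | $-16/3$ |
| 5 | $\langle A_\mu A_\nu A^\mu A^\nu\rangle$ | $-4/3$ | $-8/9$ | $16/3$ |
| 6 | $\langle\nabla_\mu P\nabla^\mu P\rangle$ | $-2/3$ | $-11/3$ | $10$ |
| 7 | $\langle A^\mu\{\nabla_\mu S,P\}\rangle$ | $-4$ | $4$ | $24$ |
| 8 | $\langle A^\mu\{\nabla_\mu P,S\}\rangle$ | $0$ | $6$ | $-12$ |
| 9 | $\langle A_\mu A^\mu S^2\rangle$ | $-4$ | $6$ | $20$ |
| 10 | $\langle A_\mu SA^\mu S\rangle$ | $0$ | $-4$ | $8$ |
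| 11 | $\langle A_\mu A^\mu P^2\rangle$ | $-8$ | $68$ | $48$ |
| 12 | $\langle A_\mu PA^\mu P\rangle$ | $-4$ | $26$ | $36$ |
| 13 | $\langle S^2P^2\rangle$ | $4$ | $-4$ | $-56$ |
| 14 | $\langle SPSP\rangle$ | $0$ | $-8$ | $16$ |
| 15 | $\langle P^4\rangle$ | $8/3$ | $-104/3$ | $-32$ |

### 4.1 Singular Counterterm Action

The poles of the reference scheme multiply the three 4-dimensional chiral invariants

$$
\mathcal K_F=\tfrac16\langle L_{\mu\nu}L^{\mu\nu}+R_{\mu\nu}R^{\mu\nu}\rangle,\qquad 
\mathcal K_M=\langle D_\mu M^\dagger D^\mu M\rangle,\qquad 
\mathcal K_4=\langle(M^\dagger M)^2\rangle,
$$

where $D_\mu M=\partial_\mu M+iL_\mu M-iMR_\mu$. Their coefficients follow from the first three rows of Table 3.

Evanescent poles are obtained by keeping $\hat V$. Terms without $A$ and $P$ contain no $\gamma_5$ and are $D$-dimensionally covariant. The only further evanescent operators allowed by the symmetries are $\langle(\hat\nabla A)^2\rangle$ and $\langle(\hat\nabla P)^2\rangle$. The last two rows of Table 3 fix them, and the first has no pole.

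Let $\hat{\mathcal K}_F=\frac13\langle F_{\mu\nu}F^{\mu\nu}-\bar F_{\mu\nu}\bar F^{\mu\nu}\rangle$. The 1-loop quark contribution is

$$
\mathcal L^1_{\rm sct}=\frac\kappa\epsilon\Big[\mathcal K_F+\hat{\mathcal K}_F-\mathcal K_M-\langle(\hat\nabla S)^2\rangle+\mathcal K_4-\tfrac13\langle(\hat\nabla P)^2\rangle\Big],
\tag{4.1}
$$

and the 2-loop result is

$$
\boxed{\begin{aligned}
\mathcal L^2_{\rm sct}=\kappa a_s\bigg\{&\frac3{2\epsilon}\big(\mathcal K_F+\hat{\mathcal K}_F\big)+\Big(\frac3{\epsilon^2}-\frac5{2\epsilon}\Big)\Big(\mathcal K_M+\langle(\hat\nabla S)^2\rangle\Big)-\Big(\frac6{\epsilon^2}-\frac2\epsilon\Big)\mathcal K_4\\
&+\Big(\frac1{\epsilon^2}+\frac{19}{6\epsilon}\Big)\langle(\hat\nabla P)^2\rangle+\frac1\epsilon\sum_{i=1}^{15}z_iO_i\bigg\}.
\end{aligned}}
\tag{4.2}
$$

Unlike Eq. (4.1), this contains poles that are both 4-dimensional and non-invariant. All dependence on $c_{\rm QED}$ is in the evanescent terms, through $\hat V$.

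### 4.2 Finite Symmetry-Restoring Counterterm Action

The finite quark-loop counterterms are

$$
\boxed{\ \mathcal L^1_{\rm fct}=\kappa\sum_{i=1}^{15}f_i^{(1)}O_i,\qquad \mathcal L^2_{\rm fct}=\kappa a_s\sum_{i=1}^{15}f_i^{(2)}O_i .\ }
\tag{4.3}
$$

They become SM operators through Eqs. (2.1) and (2.3), for arbitrary complex Yukawa matrices. They do not depend on $c_{\rm QED}$ or on any gauge parameter. Since no electroweak field propagates in the graphs, Eqs. (4.2) and (4.3) also hold in the broken phase after shifting $\Phi$.

### 4.3 Cross Checks

**Vector invariance:** The last four words in Table 2 are redundant. They must give $f_1^{(2)}$, $f_2^{(2)}+f_3^{(2)}$, $f_6^{(2)}$ and $f_7^{(2)}-f_8^{(2)}$. Eq. (3.11) yields $13/9$, $1/9$, $-11/3$ and $-2$, as required. This check is nontrivial because the infrared cutoff is not gauge invariant.

**Renormalisation group:** The invariant simple poles of Eq. (4.2), weighted with the loop order, correct those of Eq. (4.1) by the factors $1+3a_s$, $1+5a_s$ and $1+4a_s$. These are the known QCD corrections to the quark contributions to the gauge $\beta$ functions, the Higgs anomalous dimension and the $y_t^4$ term of $\beta_\lambda$ [21].

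**1-loop limit:** We compared $\mathcal L^1_{\rm fct}$ with Ref. [3] for the vertices $B\Box B$, $B^4$, $\partial WWW$, $\phi_2\Box\phi_2$, $B\phi_2\partial\phi_2$, $BB\phi_2\phi_2$ and $\phi_2^4$. All agree, as do the evanescent scalar kinetic terms in Eq. (4.1).

**Massive 2-point functions:** We recomputed three combinations at zero momentum with the exact quark mass dependence and no cutoff. Besides integrals with a massless subloop, this needs only the Euclidean integral

$$
\int\frac{d^Dp\,d^Dq\,\pi^{-D}}{(p^2+1)^\alpha(q^2+1)^\beta(p-q)^2}=\frac{\Gamma(\alpha-1+\epsilon)\Gamma(\beta-1+\epsilon)}{\Gamma(\alpha)\Gamma(\beta)(1-\epsilon)(\alpha+\beta-3+2\epsilon)} .
$$

The table shows the BMHV result minus the reference result at $\mu=m$, in units of $\kappa a_sm^2$ times the squared external field.

| Field, quark masses | 2-loop graphs | Counterterm graphs | Sum | Table 1 entries |
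|---|---|---|---|---|
| $P$, $(m,m)$ | $-40/\epsilon-108$ | $80/\epsilon+120$ | $40/\epsilon+12$ | 13 and 14 |
| $A$, $(m,m)$ | $28/\epsilon+30$ | $-56/\epsilon-32$ | $-28/\epsilon-2$ | 9 and 10 |
| $A$, $(m,0)$ | $20/\epsilon+46$ | $-40/\epsilon-52$ | $-20/\epsilon-6$ | 9 |

Each sum is cancelled by $\sum_i(z_i/\epsilon+f_i^{(2)})$ over the indicated entries.

## 5 Discussion of the 2-Loop Counterterm Action

**Gauge Sector:** With $g_Z=g_W/\cos\theta_W$, define the isovectors

$$
\mathcal W_\mu=(g_WW^1_\mu,\,g_WW^2_\mu,\,g_ZZ_\mu),\qquad 
\mathcal U_\mu=\tfrac12(g_WW^1_\mu,\,g_WW^2_\mu,\,g_WW^3_\mu+g_YB_\mu).
$$

Then $A=-\frac12t\cdot\mathcal W$, and $V=t\cdot\mathcal U$ up to a multiple of the unit matrix. The operators $O_1,\dots,O_5$ give

$$
\begin{aligned}
\mathcal L^2_{\rm fct,gauge}=\frac{\kappa a_sN_f}{72}\Big[&13(\nabla_\mu\mathcal W_\nu)^2-16(\nabla_\mu\mathcal W^\mu)^2-17\,\mathcal U^{\mu\nu}\!\cdot(\mathcal W_\mu\times\mathcal W_\nu)\\
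&-\tfrac{17}4(\mathcal W_\mu\!\cdot\mathcal W^\mu)^2-(\mathcal W_\mu\!\cdot\mathcal W_\nu)(\mathcal W^\mu\!\cdot\mathcal W^\nu)\Big],
\end{aligned}
\tag{5.1}
$$

where $\nabla_\mu=\partial_\mu-\mathcal U_\mu\times$, and $\mathcal U_{\mu\nu}$ is the corresponding field strength. The photon self-energy and photon–$Z$ mixing need no finite counterterm.

**Higgs Sector and the $\rho$ Parameter:** Consider one doublet with real masses, so that $S={\rm diag}(m_t,m_b)$ and $P=0$ in the vacuum. The operators $O_9$ and $O_{10}$ produce $\delta M_W^2W^+W^-+\frac12\delta M_Z^2Z^2$, with

$$
\begin{aligned}
\delta M_W^2&=\kappa g_W^2\Big[\Big(-\tfrac12+\tfrac34a_s\Big)(m_t^2+m_b^2)-a_sm_tm_b\Big],\\
\delta M_Z^2&=\kappa g_Z^2\Big(-\tfrac12+\tfrac14a_s\Big)(m_t^2+m_b^2).
\end{aligned}
\tag{5.2}
$$

The 1-loop terms cancel in the $\rho$ parameter, but the 2-loop terms do not:

$$
\delta\rho=\frac{\delta M_W^2}{M_W^2}-\frac{\delta M_Z^2}{M_Z^2}=\frac{2\alpha_s}{3\pi}\,\frac{\kappa\,(m_t-m_b)^2}{v^2}.
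\tag{5.3}
$$

For $m_b=0$ and an on-shell top mass, the physical result is [22]

$$
\Delta\rho=\frac{\kappa m_t^2}{v^2}\Big[1-\frac{2\alpha_s}{3\pi}\Big(1+\frac{\pi^2}3\Big)\Big].
$$

A BMHV calculation that used Eq. (2.4) and only subtracted the 2-loop poles would find $2+\pi^2/3$ in place of $1+\pi^2/3$. This is an error of 23% in the QCD correction.

## 6 Renormalisation at the 1-Loop Level in the Broken Phase

We now return to the full SM at one loop, including leptons. Let $\mathcal V^A_\mu$ denote all gauge fields and $\Theta^A$ the Higgs generators including the couplings, so that $\Theta^A\Theta^A=\mathcal C_2(S)=(g_Y^2+3g_W^2)/4$. Write $\Phi=\Phi_0+\varphi$ and $\chi^A=i\Theta^A\Phi_0$. The gauge fixing is

$$
\mathcal L_{\rm fix}=-\frac1{2\xi}\Big[\partial^\mu\mathcal V^A_\mu-\xi'\big(\chi^{A\dagger}\varphi+\varphi^\dagger\chi^A\big)\Big]^2 .
\tag{6.1}
$$

For $\xi'=0$ this is the gauge of Ref. [3], whose counterterms $S^1_{\rm fct}[\Phi]$ then apply with $\Phi=\Phi_0+\varphi$. The 't Hooft gauge is $\xi'=\xi$.

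### 6.1 Reduction to the Fermion Self-Energy

Let $\Gamma^B(\xi')$ be the minimally subtracted 1-loop BMHV functional. Define $\Gamma^N(\xi')$ by evaluating open fermion lines in the doubled theory of Sec. 3.1, and by adding to closed fermion loops their counterterms from Ref. [3].

The closed loops do not depend on the gauge fixing and are then gauge invariant by themselves. The other graphs belong to an invariantly regularised theory. Hence $\Gamma^N(\xi')$ satisfies the Slavnov-Taylor identity, and the local functional $C(\xi')=\Gamma^N(\xi')-\Gamma^B(\xi')$ restores it for every $\xi'$.

At $\xi'=0$, the difference $S^1_{\rm fct}-C(0)$ is annihilated by the linearised Slavnov-Taylor operator. It contains no antighosts and no sources of gauge, Higgs or ghost fields. On such functionals that operator does not depend on the gauge fixing. Therefore $S^1_{\rm fct}+C(\xi')-C(0)$ restores the identity for all $\xi'$.

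Only divergent graphs with an open fermion line contribute to $C(\xi')-C(0)$. Every $\xi'$-dependent vertex carries at least one power of $v$ and lowers the degree of divergence. The fermion self-energy is linearly divergent, and all other open-line graphs are at most logarithmically divergent. The only contribution is thus the self-energy with one insertion of the vector–scalar mixing vertex from Eq. (6.1).

### 6.2 Counterterm Action

At large momentum, this insertion produces the mixed propagator

$$
\langle\mathcal V^A_\mu(x)\,\varphi(y)\rangle=-\xi'\int_ke^{-ik(x-y)}\frac{k_\mu\chi^A}{(k^2)^2}.
$$

Write the fermion vertices as $-\bar\psi\big[\Lambda^A_\mu\mathcal V^{A\mu}+\mathcal M(\varphi)\big]\psi$. Here $\Lambda_\mu^A=\bar\gamma_\mu T^A+\hat\gamma_\mu\hat T^A$ with $T^A=T^A_L\mathbb P_L+T^A_R\mathbb P_R$, and $\mathcal M=M\mathbb P_R+M^\dagger\mathbb P_L$. The two orderings of the vertices give the ultraviolet part

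$$
\mathcal L=-\frac{i\xi'}{16\pi^2\epsilon D}\,\bar\psi\Big[\Lambda^{A\mu}\gamma_\mu\,\mathcal M(\chi^A)-\mathcal M(\chi^A)\,\gamma_\mu\Lambda^{A\mu}\Big]\psi .
$$

Let $\tilde T^A$ be $T^A$ with the projectors exchanged. Then $\Lambda^{A\mu}\gamma_\mu=4\tilde T^A+d\,\hat T^A$ and $\gamma_\mu\Lambda^{A\mu}=4T^A+d\,\hat T^A$.

The evanescent couplings enter through $[\hat T^A,\mathcal M(\chi^A)]$. Only the hypercharge direction has both factors nonzero. In that direction both are diagonal in isospin, so the commutator vanishes.

Gauge invariance of the Yukawa couplings gives

$$
i\big[\tilde T^A\mathcal M(\chi^A)-\mathcal M(\chi^A)T^A\big]=\mathcal M(i\Theta^A\chi^A)=-\mathcal C_2(S)\,\mathcal M(\Phi_0),
$$

and therefore

$$
\mathcal L=\frac4D\,\frac{\xi'\,\mathcal C_2(S)}{16\pi^2\epsilon}\,\bar\psi\mathcal M(\Phi_0)\psi .
\tag{6.2}
$$

The reference scheme has $1$ in place of $4/D=1+\epsilon/2+\dots$. In the fermion mass basis we obtain

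$$
\boxed{\ S^1_{\rm fct,broken}=S^1_{\rm fct}[\Phi_0+\varphi]-\xi'\,\frac{g_Y^2+3g_W^2}{128\pi^2}\int d^4x\sum_fm_f\,\bar ff .\ }
\tag{6.3}
$$

The new term is not BRST invariant and has no accompanying Higgs or Goldstone vertex. It is independent of $c_{\rm QED}$, so the gauge fixing does not affect the preference for $c_{\rm QED}=0$ found in Ref. [3].

All $\xi'$-dependent poles come from Eq. (6.2) or from graphs without fermions, and so coincide with the conventional ones. In particular, Eq. (6.2) reproduces the known gauge-fixing contribution $\delta v/v=\xi'\mathcal C_2(S)/(16\pi^2\epsilon)$ to the counterterm of the vacuum expectation value [23].

## 7 Conclusions

We have carried the BMHV renormalisation of the SM to two loops at order $\alpha_s$ in the colour-neutral sector. Eqs. (4.2) and (4.3) contain all singular, evanescent and finite counterterms of that sector. The finite terms are needed for physical predictions, as the $\rho$ parameter shows. We have also completed the 1-loop renormalisation in the broken phase, where 't Hooft gauge fixing adds only the finite mass term in Eq. (6.3).

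Together these results provide the symmetry-restoring counterterms for $\mathcal O(\alpha\alpha_s)$ calculations with external leptons and electroweak bosons. They are not the full 2-loop renormalisation of the SM. The purely electroweak 2-loop counterterms, and the mixed ones with coloured external legs, remain to be computed.

## Appendix A: Trace Coefficients

The entries below follow from Eqs. (3.4)–(3.6). Subscripts on $V$ and $A$ label the axes.

As an example, take the word $A_1A_1V_2V_2$. It has four rotations, $\tau=-1$, and coefficient $2$ in $O_1$, so $w=-2$. Its eigenvalues are

$$
h_1=h_2=2-\sigma,\qquad h_3=h_4=-2-d,\qquad h_{12}=4+d,\qquad h_{23}=h_{13}=\sigma .
$$

Hence $U=-8+4\sigma-4d+2\sigma d$ and $K=-2\sigma-\sigma d$. The terms of $J_{12}$ and $J_{23}$ linear in $\sigma$ are $-40\sigma$ and $-56\sigma$. This gives the first row of Table 2.

**Table 2:** Input for Eqs. (3.10) and (3.11). The last four rows are the redundant words of Sec. 4.3.

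| $i$ | Word | $w$ | $E_0$ | $E_1$ | $\Delta E_1$ | $\Delta E_2$ | $\Delta U_1$ | $\Delta J_1$ |
|---|---|---|---|---|---|---|---|---|
| 1 | $A_1A_1V_2V_2$ | −2 | −8 | −2 | 4 | 2 | 8 | −96 |
| 2 | $A_1V_1A_2V_2$ | −2 | 8 | 6 | 0 | 0 | −8 | 224 |
| 3 | $A_1A_2V_1V_2$ | −2 | −16 | 2 | 12 | 2 | 8 | 64 |
| 4 | $A_1A_1A_2A_2$ | 2 | 8 | −10 | −16 | 0 | −16 | −64 |
| 5 | $A_1A_2A_1A_2$ | −1 | 16 | −6 | −16 | 0 | −16 | −256 |
| 6 | $V_1V_1PP$ | −2 | 12 | 4 | −4 | −2 | −8 | 272 |
| 7 | $A_1V_1SP$ | −4 | 12 | −4 | −12 | −2 | −12 | 0 |
| 8 | $A_1V_1PS$ | −4 | −12 | −8 | 0 | 0 | 12 | −432 |
| 9 | $A_1A_1SS$ | −4 | 12 | −4 | −12 | −2 | −16 | 144 |
| 10 | $A_1SA_1S$ | −2 | 24 | 10 | 0 | 0 | −8 | 288 |
| 11 | $A_1A_1PP$ | 4 | −12 | 16 | 24 | 0 | 24 | −96 |
| 12 | $A_1PA_1P$ | −2 | 24 | −14 | −24 | 0 | −24 | 0 |
| 13 | $PPSS$ | −4 | −24 | 2 | 12 | 2 | 16 | −144 |
| 14 | $PSPS$ | −2 | 24 | 10 | 0 | 0 | −16 | 576 |
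| 15 | $PPPP$ | 1 | 24 | −22 | −32 | 0 | −32 | 256 |
| 1 | $A_1V_2A_1V_2$ | 1 | 16 | 2 | −8 | 0 | −8 | 32 |
| 2+3 | $A_1A_2V_2V_1$ | −2 | −8 | 6 | 12 | 2 | 8 | 128 |
| 6 | $V_1PV_1P$ | −1 | 24 | 2 | −8 | 0 | −16 | −32 |
| 7−8 | $A_1PV_1S$ | 4 | −24 | 2 | 12 | 2 | 12 | 0 |

For words with an evanescent $\hat V$ we also need the BMHV values $h(\hat\gamma)=-2-d$, $h(\hat\gamma\gamma_5)=6-d$ and $h(\hat\gamma\gamma_j\gamma_5)=d-4$.

**Table 3:** Input for Eq. (3.9). The corresponding 1-loop counterterm coefficient is $\kappa wE_0/(24\epsilon)$.

| Operator | Word | $w$ | $E_0$ | $E_1$ | $U_0$ | $J_0$ |
|---|---|---|---|---|---|---|
| $\langle F^2\rangle$ | $V_1V_2V_1V_2$ | 1/2 | 16 | 10 | 8 | 160 |
| $\langle(\nabla S)^2\rangle$ | $V_1SV_1S$ | −1 | 24 | 10 | 20 | 144 |
| $\langle S^4\rangle$ | $SSSS$ | 1 | 24 | 10 | 32 | −288 |
| $\langle(\hat\nabla A)^2\rangle$ | $\hat VA_1\hat VA_1$ | −1 | 0 | 10 | 8 | −96 |
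| $\langle(\hat\nabla P)^2\rangle$ | $\hat VP\hat VP$ | 1 | −8 | 10 | 20 | −752 |
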